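\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OO}{\widetilde{O}}
\newcommand{\ecc}{\mathrm{ecc}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Far}{\mathrm{Far}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cl}{\overline{N}}
\newcommand{\eps}{\varepsilon}

\title{Absolute Centers and Minimum-Diameter Spanning Trees of Planar Graphs in Truly Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an $O(n^{3/2}\,\mathrm{polylog}(n))$ expected time algorithm for the absolute center of a planar graph with positive real edge lengths and vertex weights. This is a point, possibly inside an edge, that minimizes the largest weighted distance to a vertex. The same bound follows for finding a spanning tree of minimum diameter.

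The best previous bound for both problems was $O(n^2\log n)$, from the algorithm of Kariv and Hakimi (1979). Subquadratic algorithms for planar eccentricities consider only centers at vertices, while a single edge may contain a linear number of local optima. We arrange all local optima along $O(n)$ arcs of a farthest-site Voronoi diagram and optimize over each arc by a shortest path computation in a double cover. We also show that planarity is essential: under the Strong Exponential Time Hypothesis, neither problem has a truly subquadratic algorithm in projective-planar graphs.
\end{abstract}

\section{Introduction}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llcl}
\toprule
\textbf{Graph class} & \textbf{Runtime} & \textbf{Centers inside edges?} & \\
\midrule
Trees & $O(n)$ & Y & \cite{Meg83b}\\
Cacti & $O(n\log n)$ & Y & \cite{BBST07}\\
\midrule
Planar & $\OO(n^{11/6})$ & N & \cite{Cab19}\\
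 & $\OO(n^{5/3})$ & N & \cite{GKMSW21}\\
 & $\OO(n^{3/2})$ & N & \cite{ZP26}\\
 & $O(n^2\log n)$ & Y & \cite{KH79}\\
 & $\OO(n^{3/2})$ & \textbf{Y} & Theorem~\ref{thm:main}\\
\midrule
Projective-planar & $O(n^2\log n)$ & Y & \cite{KH79}\\
 & no $O(n^{2-\eps})$ under SETH & \textbf{Y} & Theorem~\ref{thm:lower}\\
\bottomrule
\end{tabular}
\caption{Exact algorithms for a center of an $n$-vertex graph with real edge lengths. Rows marked N find the best vertex when all vertex weights are equal.}
\label{tab:results}
\end{table}

In 1964, Hakimi~\cite{Hak64} asked where on a road network one should place a facility so that its farthest client is as close as possible. The facility may be anywhere along a road. Formally, we are given a connected undirected graph $G=(V,E)$ with positive edge lengths and positive vertex weights $\lambda_v$. An \emph{absolute center} is a point $z$ on an edge of $G$ that minimizes $\max_{v\in V}\lambda_v\, d(z,v)$, and the minimum value is the \emph{absolute radius}. Kariv and Hakimi~\cite{KH79} gave an algorithm that runs in $O(mn\log n)$ time on graphs with $n$ vertices and $m$ edges. Hassin and Tamir~\cite{HT95} observed that the case of unit vertex weights is equivalent to finding a spanning tree of minimum diameter. Much faster algorithms are known for tree-like networks~\cite{Meg83b,BBST07}. For planar graphs, to our knowledge, no truly subquadratic exact algorithm was known.

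Two lines of work come close. The first restricts the center to be a vertex. Using Voronoi diagrams, Cabello~\cite{Cab19} computed all vertex eccentricities of a planar graph in $\OO(n^{11/6})$ time.\footnote{The notation $\OO(\cdot)$ hides factors polylogarithmic in $n$.} Gawrychowski, Kaplan, Mozes, Sharir, and Weimann~\cite{GKMSW21} reduced the exponent to $5/3$, and Zheng and Prigan~\cite{ZP26} recently reduced it to $3/2$.

The second line allows points inside edges but changes the objective. Cabello and Rote~\cite{CR10} find an \emph{obnoxious} center of a planar graph, which maximizes the smallest weighted distance, in near-linear time. Cabello, Garijo, Kalb, Klute, Parada, and Silveira~\cite{CGKKPS25} compute the continuous diameter and mean distance of a planar graph with $F$ faces in $O(nF\log n)$ time.

Neither line handles the absolute center. Along one edge, the distance to the farthest vertex can have $\Theta(n)$ local minima, and the eccentricities of the two endpoints do not determine them. The algorithm of Kariv and Hakimi lists these minima edge by edge. We therefore ask: \textit{can the best of these quadratically many candidates be found without listing them?}

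\subsection{Our Contribution}

We show that in planar graphs it can, within the best time bound known for the vertex version. Table~\ref{tab:results} compares the results.

\begin{theorem}\label{thm:main}
An absolute center of a connected $n$-vertex planar graph with positive real edge lengths and vertex weights can be computed by a Las Vegas algorithm in $\OO(n^{3/2})$ expected time.
\end{theorem}

For unit vertex weights, a shortest path tree grown from an absolute center is a spanning tree of minimum diameter, and this diameter is twice the absolute radius~\cite{HT95}.

\begin{corollary}
A minimum-diameter spanning tree of a connected $n$-vertex planar graph with positive real edge lengths can be computed in $\OO(n^{3/2})$ expected time.
\end{corollary}

For polynomially bounded integer lengths, vertex eccentricities take truly subquadratic time in every proper minor-closed class~\cite{DHV22}. The absolute center behaves differently. One crosscap already makes the bound of Kariv and Hakimi essentially optimal, assuming the Strong Exponential Time Hypothesis (SETH)~\cite{IP01}.

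\begin{theorem}\label{thm:lower}
Under SETH, there is no $\eps>0$ for which the absolute radius, or the minimum diameter of a spanning tree, of an $n$-vertex projective-planar graph can be computed in $O(n^{2-\eps})$ time. This holds for unit vertex weights and polynomially bounded integer lengths.
\end{theorem}

To prove Theorem~\ref{thm:main}, we extend the farthest-site Voronoi diagram from the edges of the graph into its faces. A cell may meet the edges in many separate intervals, but Section~\ref{sec:diagram} shows that the extended cells are connected. The diagram thus has $O(n)$ arcs, and the candidate centers correspond to the crossings of these arcs with the edges. In Section~\ref{sec:alg} we construct the arcs implicitly and find the best crossing on each in $\OO(\sqrt n)$ time. For the latter task, we observe that it suffices to find a shortest walk that crosses the arc an \emph{odd} number of times. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

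\section{Preliminaries}\label{sec:prelim}

We work in the real RAM model. The graph $G$ is simple and connected, has $n\ge4$ vertices, and has edge lengths $\ell>0$. A \emph{dart} $(a,b)$ is an orientation of an edge $ab$. The point $z$ at offset $t\in[0,\ell(ab)]$ on this dart has distance
\[d(z,w)=\min\{t+d(a,w),\ \ell(ab)-t+d(b,w)\}\]
to a vertex $w$.

Until Section~\ref{ssec:weights} we study the \emph{additive center problem}. Its input is a set $S\subseteq V$ of at least two \emph{sites} with real addends $h_u$. Writing $f_u(z)=d(z,u)+h_u$, the goal is to minimize $\ecc(z)=\max_{u\in S}f_u(z)$. We require the sites to be \emph{separated}, meaning that $f_u(u)<f_v(u)$ for all distinct $u,v\in S$. The absolute center with unit weights is the case $S=V$ and $h=0$.

We embed $G$ in the sphere and extend it to a simple triangulation by adding edges of length $5\Lambda$, where $\Lambda$ is the total length of the original edges. Distances between vertices do not change. An interior point of a new edge is farther from every vertex than the nearer endpoint of that edge is, so it is never optimal.

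For a vertex $x$, let $\prec_x$ order the sites by increasing $f_u(x)$, with ties broken by one fixed order of $S$. For $X\subseteq S$, the \emph{$X$-coloring} colors $x$ with the first site of $X$ in $\prec_x$. By separation, each site of $X$ receives its own color.

\begin{lemma}\label{lem:star}
If $u\prec_x v$, then $u\prec_y v$ for every vertex $y$ on a shortest path from $u$ to $x$. In particular, every color class of an $X$-coloring is connected.
\end{lemma}
\begin{proof}
We have $f_u(y)=f_u(x)-d(y,x)\le f_v(x)-d(y,x)\le f_v(y)$. If equality holds throughout, the ties at $x$ and $y$ are broken in the same way.
\end{proof}

Next we describe the candidate centers, in the spirit of~\cite{KH79}. Let $\beta(u,v)$ be the set of darts $(a,b)$ with $u\prec_a v$ and $v\prec_b u$. Such a dart is a \emph{valley of $(u,v)$} if no site $w$ satisfies both $u\prec_a w$ and $v\prec_b w$. Its \emph{height} is $\frac12(f_u(a)+\ell(ab)+f_v(b))$.

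\begin{lemma}\label{lem:valley}
A valley $(a,b)$ of $(u,v)$ with height $\mu$ contains a point $z$ with $\ecc(z)\le\mu$, at offset $\mu-f_u(a)$. The minimum height of a valley equals $\min_z\ecc(z)$.
\end{lemma}
\begin{proof}
Write $\ell=\ell(ab)$. The offset lies in $[0,\ell]$ because $f_u(a)\le f_v(a)\le f_v(b)+\ell$ and $f_v(b)\le f_u(b)\le f_u(a)+\ell$. Every site $w$ has $f_w(a)\le f_u(a)$ or $f_w(b)\le f_v(b)$, and in both cases $f_w(z)\le\mu$.

Now let $z$ be an optimal point, with value $\mu^*$. If $z$ is inside an edge, let $(a,b)$ be a dart of that edge. If $z$ is a vertex $b$, let $w_0$ be the last site in $\prec_b$. Then $w_0\ne b$ by separation, and we let $(a,b)$ be the last dart of a shortest path from $w_0$ to $b$. In both cases $z$ has an offset $t>0$.

Let $A=\{w\in S: f_w(a)\le\mu^*-t\}$. Since $\ecc(a)\ge\mu^*$, the set $S\setminus A$ is nonempty. Let $v$ be its last site in $\prec_b$. As $f_v(z)\le\mu^*$ and $v\notin A$, we have $f_v(b)\le\mu^*-(\ell-t)$. The set $A'=\{w:v\prec_b w\}$ is contained in $A$. It is nonempty: if $t<\ell$ this follows from $\ecc(b)\ge\mu^*$, and if $t=\ell$ it contains $w_0$. Let $u$ be the last site of $A'$ in $\prec_a$. Then $(a,b)$ is a valley of $(u,v)$ with height at most $\mu^*$.
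\end{proof}

\section{Farthest-Site Diagrams on the Sphere}\label{sec:diagram}

We first consider two or three sites, and then arbitrarily many. The facts up to Lemma~\ref{lem:three} are standard for Voronoi diagrams in planar graphs~\cite{Cab19,GKMSW21}.

\paragraph*{Two and three sites.}
Both classes of the $\{u,v\}$-coloring are connected and nonempty, so $\beta(u,v)$ is dual to a simple cycle. We list its darts cyclically as $e_0,\dots,e_{k-1}$ so that the face $\varphi_i$ on the right of $e_i$ is on the left of $e_{i+1}$. A face is \emph{trichromatic} for $u,v,w$ if its corners have three different colors in the $\{u,v,w\}$-coloring.

\begin{lemma}\label{lem:three}
Any three sites have either zero or two trichromatic faces.
\end{lemma}
\begin{proof}
Let $I\subseteq\beta(u,v)$ be the set of darts that go from color $u$ to color $v$ in the $\{u,v,w\}$-coloring. The other darts of $\beta(u,v)$ have an endpoint of color $w$. Hence the trichromatic faces are the faces $\varphi_i$ for which exactly one of $e_i,e_{i+1}$ is in $I$, and their number is even.

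If there were at least four, there would be darts $p,q,p',q'$ in this cyclic order with $p,p'\in I$ and $q,q'\notin I$. Join $p$ and $p'$ through the classes of $u$ and $v$ to form a simple cycle. The dual cycle crosses it exactly at $p$ and $p'$, so it separates $q$ from $q'$. Thus it has vertices of color $w$ on both sides and none on it, contradicting Lemma~\ref{lem:star}.
\end{proof}

\paragraph*{Extending the orders into the faces.}
Let $\rho_u(x)\in\{1,\dots,|S|\}$ be the rank of $u$ in $\prec_x$. View the sphere as a union of triangles, one for each face. For a point $z$ with barycentric coordinates $(z_a,z_b,z_c)$ in the face $abc$, define
\[g_u(z)=\min\left\{\frac{\rho_u(a)}{z_a},\frac{\rho_u(b)}{z_b},\frac{\rho_u(c)}{z_c}\right\},\]
where a term with denominator zero is omitted. This is a continuous function on the sphere. It is only a device for organizing the valleys: barycentric coordinates are unrelated to edge lengths, and the algorithm never computes a rank. Define
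\[J(u,v)=\{z:g_u(z)=g_v(z)\},\qquad K(u,v;w)=\{z\in J(u,v):g_w(z)>g_u(z)\}.\]
We say that sites \emph{tie} at $z$ if their functions $g$ agree there.

\begin{lemma}\label{lem:ties}
Let $u,v,w$ be distinct sites.
\begin{enumerate}
\item[(1)] $J(u,v)$ is a simple closed polygonal curve that passes through $e_0,\varphi_0,e_1,\varphi_1,\dots$ in this order. Its crossing with a dart $(a,b)\in\beta(u,v)$ lies in $K(u,v;w)$ if and only if $u\prec_a w$ and $v\prec_b w$.
\item[(2)] The sites $u,v,w$ tie at one point inside each trichromatic face and nowhere else. At such a \emph{triple point}, $g_w-g_u$ changes sign along $J(u,v)$.
\item[(3)] No four sites tie at any point.
\end{enumerate}
In particular, $K(u,v;w)$ is empty, all of $J(u,v)$, or an open subarc between two triple points.
\end{lemma}
\begin{proof}
Let $z$ lie in the face $abc$, and let $\theta=tz$ for some $t>0$. Then $g_u(z)\ge t$ if and only if $\theta_x\le\rho_u(x)$ at all three corners $x$, and $g_u(z)=t$ if and only if in addition one of these inequalities is tight. Ranks at a corner are distinct, so tied sites are tight at different corners. This proves (3). Moreover, each of the tied sites is the first among them at a corner where it is tight.

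It follows that $J(u,v)$ meets only faces with both colors in the $\{u,v\}$-coloring. Suppose, by symmetry, that $a$ has color $u$ and $b,c$ have color $v$. The vectors $\theta$ at which $u$ and $v$ tie form the path of two segments
\[(\rho_u(a),\rho_v(b),0)\ \longrightarrow\ (\rho_u(a),\rho_v(b),\rho_v(c))\ \longrightarrow\ (\rho_u(a),0,\rho_v(c)).\]
Its radial projection to the face is a simple path between the two bichromatic edges. Together with the coordinates of its ends, this proves (1).

Three sites can tie only in a trichromatic face. If its corners $a,b,c$ have colors $u,v,w$, they tie exactly at $\theta=(\rho_u(a),\rho_v(b),\rho_w(c))$. This is an interior point of the segment of $J(u,v)$ that starts on $ab$. Only $\theta_c$ varies along this segment, and $g_w-g_u$ has the sign of $\rho_w(c)-\theta_c$. This proves (2), and the last claim follows from Lemma~\ref{lem:three}.
\end{proof}

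For $X\subseteq S\setminus\{u\}$, let $N(u;X)$ be the set of points where $g_u<g_v$ for all $v\in X$. Define $\cl(u;X)$ in the same way with $\le$ in place of $<$.

\begin{lemma}\label{lem:near}
The sets $N(u;X)$ and $\cl(u;X)$ are connected and contain the vertex $u$.
\end{lemma}
\begin{proof}
Take a point $z$ in either set, let $\theta=g_u(z)\,z$, and choose a corner $a$ with $\theta_a=\rho_u(a)$. Then $u\prec_a v$ for all $v\in X$. Decreasing the other two coordinates of $\theta$ to zero keeps $u$ tight and preserves all the inequalities, strict or not, for the sites of $X$. This moves $z$ to $a$ within the set. Continue along a shortest path from $a$ to $u$. By Lemma~\ref{lem:star}, $u$ precedes all of $X$ at both ends of each edge of this path, so the path lies in $N(u;X)$. Finally, $u\in N(u;X)$ by separation.
\end{proof}

\paragraph*{Many sites.}
Let $R\subseteq S$ with $|R|\ge2$, and let $g_R=\max_{u\in R}g_u$. The \emph{cell} $\Far_R(u)$ is the set of points where $u$ alone attains this maximum. The \emph{diagram} $\cV(R)$ is the set of points where at least two sites of $R$ attain it. Points where three sites attain it are \emph{nodes}.

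An \emph{arc} with \emph{owners} $u,v\in R$ is a component of $J(u,v)\setminus\bigcup_{w\in R\setminus\{u,v\}}K(u,v;w)$. By Lemma~\ref{lem:ties}, the arcs make up $\cV(R)$, each arc joins two nodes or is a whole curve $J(u,v)$, and exactly three arcs meet at each node. By part (1) of that lemma,
\begin{equation}\label{eq:valleys}
\text{the valleys of $(u,v)$ are the darts of $\beta(u,v)$ crossed by arcs of $\cV(S)$ with owners $u,v$.}
\end{equation}

\begin{lemma}\label{lem:linear}
Every nonempty cell is connected. The diagram $\cV(R)$ is nonempty and connected, and it has at most $3|R|$ arcs.
\end{lemma}
\begin{proof}
We use Janiszewski's theorem (see~\cite[Section~1.1]{Pom92}): if $A,B$ are closed subsets of the sphere with $A\cap B$ connected, then two points separated by neither $A$ nor $B$ are not separated by $A\cup B$.

For nonempty $X\subseteq R\setminus\{u\}$, put $A_X=\bigcup_{v\in X}\cl(u;\{v\})$. We show by induction on $|X|$ that $A_X$ does not separate the sphere. The complement of $A_{\{w\}}$ is $N(w;\{u\})$, which is connected. For $w\notin X$, the set
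\[A_X\cap A_{\{w\}}=\bigcup_{v\in X}\cl(u;\{v,w\})\]
is a union of connected sets that all contain $u$. It is therefore connected, and Janiszewski's theorem gives the induction step. For $X=R\setminus\{u\}$, the complement of $A_X$ is $\Far_R(u)$.

The cells are thus the faces of $\cV(R)$. The complement $A_X$ of each is nonempty and connected, again by Lemma~\ref{lem:near}. Hence $\cV(R)$ is nonempty. If it were disconnected, some face would contain a closed curve with parts of $\cV(R)$ on both sides, and the complement of that face would be disconnected. So $\cV(R)$ is a single closed curve, or a connected cubic plane graph with at most $|R|$ faces. Euler's formula gives the bound.
\end{proof}

An arc is \emph{defined} by its two owners and the third site at each of its end nodes, which makes at most four sites. A site $x$ \emph{conflicts} with an arc $\sigma$ with owners $u,v$ if $\sigma$ meets $K(u,v;x)$. The next lemma lets us detect on the arcs whatever happens inside a cell.

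\begin{lemma}\label{lem:local}
For every point $z$ of the sphere there is an arc $\sigma$ of $\cV(R)$ such that each site $x\in S$ with $g_x(z)\ge g_R(z)$ defines $\sigma$ or conflicts with $\sigma$. If $z\in\Far_R(u)$, then $\sigma$ can be chosen with $u$ as an owner.
\end{lemma}
\begin{proof}
Let $X$ be the set of these sites. If $z\in\cV(R)$, put $z'=z$. If $z\in\Far_R(u)$, the connected set $\cl(u;X\setminus\{u\})$ contains both $z$ and the vertex $u\notin\Far_R(u)$, so it contains a boundary point $z'$ of this cell. Let $\sigma$ be an arc through $z'$, owned by $u$ in the second case. Every $x\in X$ satisfies $g_x(z')\ge g_R(z')$.

A site of $X\cap R$ attains the maximum at $z'$ and so defines $\sigma$. A site $x\notin R$ with $g_x(z')>g_R(z')$ conflicts with $\sigma$. If $x\notin R$ and $g_x(z')=g_R(z')$, then $z'$ is interior to $\sigma$ by Lemma~\ref{lem:ties}(3), and $x$ conflicts with $\sigma$ by Lemma~\ref{lem:ties}(2).
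\end{proof}

\section{Center Algorithm}\label{sec:alg}

\subsection{Definitions}

We need a separator decomposition, a way to order the darts of $\beta(u,v)$ without listing them, and shortest walks of a given parity.

\paragraph*{Pieces and frontiers.}
We use the following two results.

\begin{lemma}[{\cite[Section~3]{KMS13}}]\label{lem:kms}
In $\OO(n)$ time one can build a binary tree of depth $O(\log n)$ whose nodes are connected subgraphs of $G$, called \emph{pieces}, of total size $\OO(n)$. Each piece \emph{holds} a set of faces of $G$, which are also faces of the piece. The root holds all faces, and the faces held by a piece are partitioned between its children. Leaves have size $O(1)$. Each piece has $O(1)$ further faces, called \emph{holes}, with $\OO(\sqrt n)$ vertices on them.
\end{lemma}

\begin{lemma}[FR-Dijkstra~\cite{FR06}; see \cite{KMNS17,GK18} for multiple holes]\label{lem:fr}
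A plane digraph $H$ with nonnegative lengths and a nonempty set $B$ of vertices on $O(1)$ of its faces can be preprocessed in $\OO(|H|\,|B|)$ time so that the following holds. If preprocessed graphs $H_1,\dots,H_q$ are glued by identifying vertices of $B_1,\dots,B_q$, then the distances from one vertex of $\bigcup_i B_i$ to all the others can be computed in $\OO(\sum_i|B_i|)$ time.
\end{lemma}

A vertex is a \emph{terminal} of a piece $P$ if it is incident to a face held by $P$ and, unless $P$ is a leaf, also to a face of $G$ not held by $P$. The terminals of $P$ lie on $O(1)$ faces of $P$.

A \emph{frontier} is a set of pieces obtained from the root by replacing a piece with its children $O(\log n)$ times. Every face of $G$ has one holder in a frontier. Given $O(1)$ faces, we can choose a frontier in which their holders are leaves. A frontier has $\OO(\sqrt n)$ terminals, and each of them is a terminal of the holder of every face incident to it.

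An edge is \emph{visible} in a frontier if it belongs to one of its pieces and joins two terminals of that piece. By planarity there are $\OO(\sqrt n)$ visible edges, and we list them for each piece in advance. An edge is visible whenever its two faces have different holders or one of them is held by a leaf.

\paragraph*{Areas and positions.}
Let $F$ be the number of faces, and fix a rooted spanning tree $T^*$ of the dual graph. Following Park and Phillips~\cite{PP93}, choose an antisymmetric integer function $\alpha$ on darts whose counterclockwise sum is $1$ around every face except the root of $T^*$. It is zero off $T^*$ and is given by subtree sizes on $T^*$. The sum around the root is $1-F$. So the sum of $\alpha$ along the boundary of any set of faces equals the size of that set modulo $F$.

As in~\cite{EFL18}, we use $\alpha$ to break ties. We compare walks lexicographically by their sums of $(\ell,\alpha)$, which amounts to using lengths $\ell+\delta\alpha$ for a sufficiently small $\delta>0$. Shortest paths are then unique. Otherwise two of them would contain subpaths forming a simple cycle with $\alpha$-sum zero, whereas this sum is, up to sign, the number of faces that the cycle separates from the root. We call these shortest paths \emph{canonical}. Those from a common source form a tree.

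For $e_i=(a,b)\in\beta(u,v)$, let $\pi_i$ be the canonical path from $u$ to $a$, followed by $e_i$, followed by the reverse of the canonical path from $v$ to $b$. Define $\pos(e_i)=\alpha(\pi_i)\bmod F$.

\begin{lemma}\label{lem:pos}
The faces of $G$ can be partitioned into sets $\Omega_0,\dots,\Omega_{k-1}$ such that $\varphi_i\in\Omega_i$ and the oriented boundary of $\Omega_i$ is $\pi_{i+1}-\pi_i$. Consequently, the values $\pos(e_0),\dots,\pos(e_{k-1})$ are distinct and in cyclically increasing order.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:star}, the canonical paths from $u$ and from $v$ give spanning trees of the two color classes. Consider the subgraph formed by these trees and the edges of $\beta(u,v)$. Contracting both trees leaves $k$ parallel edges. Hence the subgraph has $k$ faces, one between each pair $e_i,e_{i+1}$. Let $\Omega_i$ be the set of faces of $G$ inside this face.

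The boundary of $\Omega_i$ and $\pi_{i+1}-\pi_i$ are circulations in the subgraph that agree on $\beta(u,v)$. The other edges form a forest, so the two are equal. Thus $\pos(e_{i+1})-\pos(e_i)\equiv|\Omega_i|\pmod F$, and the numbers $|\Omega_i|$ are positive with sum $F$.
\end{proof}

This also orders the triple points on $J(u,v)$. Consider a triple point of $u,v,w$ in a face $abc$ whose corners have colors $u,v,w$. Its \emph{key} is $(\pos(a,b),\pm\rho_w(c))$, with the plus sign if the face is on the right of $(a,b)$. The crossing of $J(u,v)$ with a dart $e$ has key $(\pos(e),0)$. By the proof of Lemma~\ref{lem:ties}, the lexicographic order of keys is the cyclic order along $J(u,v)$. Also, $K(u,v;w)$ runs from its endpoint with the minus sign to its endpoint with the plus sign. To compare two keys we need at most one \emph{order test}, that is, one question of the form ``is $w\prec_c w'$?''

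\paragraph*{Walks of given parity.}
For faces $\varphi,\psi$, let $\Gamma(\varphi,\psi)$ be the set of edges crossed by the path from $\varphi$ to $\psi$ in $T^*$. For an edge set $\Gamma$, the \emph{$\Gamma$-parity} of a walk is the number of times it uses $\Gamma$, modulo $2$. We track parity with a covering graph, a standard tool for surface graphs (see~\cite{EN11}).

\begin{lemma}\label{lem:parity}
After $\OO(n^{3/2})$ preprocessing, the following query takes $\OO(\sqrt n)$ time. Given faces $\varphi,\psi$, a frontier in which they are held by leaves, and a terminal $u$, compute the minimum $(\ell,\alpha)$-length of a walk of each $\Gamma(\varphi,\psi)$-parity from $u$ to every terminal.
\end{lemma}
\begin{proof}
For an edge set $\Gamma$, the cover $P^\Gamma$ of a graph $P$ has vertices $(x,i)$ with $i\in\mathbb Z_2$. An edge $xy$ gives edges from $(x,i)$ to $(y,i+1)$ if $xy\in\Gamma$, and to $(y,i)$ otherwise. We want distances from $(u,0)$ in $G^\Gamma$ for $\Gamma=\Gamma(\varphi,\psi)$.

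In this proof we regard all faces of a leaf as holes. For every piece $P$ and every pair of its holes, fix the edge set $\Gamma_P$ of a path between them in the dual of $P$. We also allow $\Gamma_P=\emptyset$. The cover $P^{\Gamma_P}$ is planar. It either consists of two copies of $P$, or lies on two spheres that are slit along the dual path and glued crosswise, which again form a sphere. The copies of the terminals lie on $O(1)$ faces. We apply Lemma~\ref{lem:fr} to these $O(1)$ covers of every piece, in $\OO(n^{3/2})$ total time.

Consider a query and a piece $P$ of its frontier. A facial walk of $P$ has odd $\Gamma$-parity exactly when the face contains exactly one of $\varphi,\psi$. So zero or two faces are odd, and they are holes. Take the corresponding $\Gamma_P$. The set $\Gamma\triangle\Gamma_P$ is even on every facial walk of $P$, so it induces a cut of $P$. Swapping the two copies of each vertex on one side of this cut turns $P^{\Gamma_P}$ into $P^\Gamma$. The side of a terminal $x$ is the $(\Gamma\triangle\Gamma_P)$-parity of the path from the root to $x$ in a fixed spanning tree of $P$.

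The $\Gamma_P$-parities are stored in advance. To find a $\Gamma$-parity, write $\Gamma$ as the symmetric difference of the root paths of $\varphi$ and $\psi$ in $T^*$. An edge lies on the root paths of both $x$ and $\varphi$ exactly when the preorder numbers of $x$ and $\varphi$ lie in two intervals determined by that edge. So we only have to count the rectangles that contain a point. This takes $\OO(1)$ time after $\OO(|P|)$ preprocessing. The parity of a hole is found in the same way, with intervals in place of rectangles.

We can now glue the covers of the pieces as they occur in $G^\Gamma$ and apply Lemma~\ref{lem:fr}. To see that no walk is lost, assign each edge to the holder of one of its faces. A walk between terminals changes pieces only at vertices that are terminals of both pieces.
\end{proof}

The smaller of the two values for a terminal belongs to its canonical path. Thus we can compute the distance between any two vertices, perform an order test, or compute the position of a dart, each in $\OO(\sqrt n)$ time.

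\subsection{Triple Queries and Arc Queries}

A \emph{triple query} for $(u,v;w)$ asks for $K(u,v;w)$. The answer is ``empty'', ``all'', or the faces and keys of the two endpoints.

\begin{lemma}\label{lem:triple}
A triple query takes $\OO(\sqrt n)$ time. It uses the addends only through order tests, which come in $O(\log n)$ nonadaptive batches.
\end{lemma}
\begin{proof}
It suffices to find the trichromatic faces. If there are two, we compute their keys directly. If there are none, we find one dart of $\beta(u,v)$ by binary search along the path from $u$ to $v$ in a fixed spanning tree of $G$, and apply Lemma~\ref{lem:ties}(1) to it.

The same binary search finds an edge that is bichromatic in the $\{u,v,w\}$-coloring. Rename the sites so that this edge gives a dart $e_0$ from color $u$ to color $v$. Let $I\subseteq\beta(u,v)$ be the set of all such darts, as in Lemma~\ref{lem:three}. Fix a face $\psi$ incident to $w$, and let $\psi\in\Omega_j$. Call $e_i$ \emph{good} if $e_i\in I$ and $0\le i\le j$.

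Let $U_i=\Omega_0\cup\dots\cup\Omega_{i-1}$, whose boundary is $\pi_i-\pi_0$. If $e_i\in I$, then by Lemma~\ref{lem:star} this boundary has no vertex of color $w$. The class of $w$ is connected, so the faces incident to it are either all in $U_i$ or all outside $U_i$. This has two consequences.
\begin{itemize}
\item The good darts form a prefix $e_0,\dots,e_m$. Indeed, if $e_i$ is good, then $\psi\notin U_i$, so none of $e_1,\dots,e_{i-1}$ has an endpoint of color $w$.
\item If trichromatic faces exist, then $\varphi_m$ is the first one after $e_0$. Indeed, let $i$ be least with $e_{i+1}\notin I$. The face $\varphi_i$ has a corner of color $w$ and is not in $U_i$. Hence $\psi\notin U_i$, the dart $e_i$ is good, and $m=i$.
\end{itemize}

To find $e_m$, start with a frontier in which leaves hold $\varphi_0$, $\psi$, and a face incident to each of $u$ and $v$. Apply Lemma~\ref{lem:parity} with $\Gamma=\Gamma(\varphi_0,\psi)$ from each of $u,v,w$. This gives the colors of all terminals, as well as $\pos(e_i)$ and the $\Gamma$-parity of $\pi_i$ for each visible $e_i$. For $i\ge1$ we have $\varphi_0\in U_i$, so $\pi_i$ and $\pi_0$ have different parities if and only if $\psi\notin U_i$, that is, $i\le j$. We can therefore recognize the visible good darts and select the last one, $e_i$, by maximizing $(\pos(e_i)-\pos(e_0))\bmod F$.

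The darts $e_{i+1},\dots,e_m$ are not visible, so $\varphi_i,\dots,\varphi_m$ have the same holder. If it is a leaf, then $e_m$ is visible and $i=m$. Otherwise we replace the holder with its children and repeat. The holder of $\varphi_m$ descends one level in each round, so there are $O(\log n)$ rounds, each with one batch of order tests.

If $\varphi_m$ is not trichromatic, no face is. Otherwise we find the second trichromatic face by exchanging $u$ and $v$ and reversing $e_0$, which reverses the cyclic order.
\end{proof}

We represent an arc by its owners and the faces and keys of its endpoints. For an arc $\sigma$ with owners $u,v$, let $A_\sigma\subseteq\beta(u,v)$ be the set of darts that it crosses. An \emph{arc query} asks for
\[L(\sigma)=\min_{(a,b)\in A_\sigma}\bigl(d(u,a)+\ell(ab)+d(b,v)\bigr),\]
where $L(\sigma)=\infty$ if $A_\sigma$ is empty.

\begin{lemma}\label{lem:arc}
$L(\sigma)$ is the minimum length of a walk from $u$ to $v$ with odd $A_\sigma$-parity. It can be computed in $\OO(\sqrt n)$ time with $O(1)$ order tests.
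\end{lemma}
\begin{proof}
For $e_i=(a,b)\in A_\sigma$, the path $\pi_i$ has length $d(u,a)+\ell(ab)+d(b,v)$ and uses exactly one edge of $A_\sigma$. Conversely, a walk of odd parity uses the edge of some dart $(a,b)\in A_\sigma$. Adding $f_u(a)\le f_v(a)$ and $f_v(b)\le f_u(b)$ gives
\[d(u,a)+d(b,v)\le d(u,b)+d(a,v).\]
So the walk has length at least $L(\sigma)$, in whichever direction it uses the edge.

If $\sigma$ is closed or has both ends in one face, then $A_\sigma$ is empty or all of $\beta(u,v)$, and the keys tell us which. In the latter case every walk from $u$ to $v$ is odd, and $L(\sigma)=d(u,v)$.

Otherwise $A_\sigma$ is a dual path between the faces $\varphi\ne\psi$ that contain the ends of $\sigma$. Let $\Gamma=\Gamma(\varphi,\psi)$. The edge set $A_\sigma\triangle\Gamma$ is even on every face, so it is a cut. Hence the $A_\sigma$-parity and the $\Gamma$-parity differ by the same constant on all walks from $u$ to $v$. Let $e_i$ be the dart through which $\sigma$ leaves $\varphi$. The walks we want are those with the same $\Gamma$-parity as $\pi_i$. Lemma~\ref{lem:parity}, applied from $u$ and from $v$, gives both this parity and the minimum length.
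\end{proof}

\subsection{Additive Center Algorithm}\label{ssec:additive}

We build $\cV(S)$ by inserting the sites in random order, storing with each arc the list of sites that conflict with it and with each site the arcs that it conflicts with. This is the method of Clarkson and Shor~\cite{CS89}. It has been applied to abstract Voronoi diagrams~\cite{KMM93}, including farthest-site diagrams~\cite{MMR01} and diagrams with closed bisectors~\cite{BKL17}. We give a version that needs only triple queries and order tests.

\paragraph*{Algorithm for the additive center.}
\begin{enumerate}
\item Triangulate $G$ and perform the preprocessing of Lemma~\ref{lem:parity}.
\item Order the sites uniformly at random. Let $R_i$ be the set of the first $i$ sites, with $R_i=S$ for $i>|S|$. The diagram $\cV(R_2)$ is one closed arc. Compute its conflict list by triple queries.
\item Insert the remaining sites in order. Let $R$ be the current set, $w$ the next site, and $D$ the set of arcs in conflict with $w$. If $D$ is nonempty, do the following.
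\begin{enumerate}
\item Replace each $\sigma\in D$, with owners $u,v$, by the at most two components of $\sigma\setminus K(u,v;w)$. Obtain their conflict lists by testing the sites in the list of $\sigma$. Each endpoint of $K(u,v;w)$ on $\sigma$ is a new node.
\item If there are new nodes, then for each owner $u$ of an arc in $D$, sort the new nodes involving $u$ along $J(u,w)$. At the node of $u,v,w$, the side outside $K(u,w;v)$ belongs to the new diagram. Join consecutive nodes accordingly to form the new arcs.
\item If there are no new nodes, let $u$ be the last site in $\prec_w$ among the owners of arcs in $D$. The new diagram is the closed arc $J(u,w)$.
\item For each $u$ and each site $x\ne w$ in the list of an arc of $D$ owned by $u$, compute $K(u,w;x)$. Locate it by binary search among the new arcs on $J(u,w)$, and add $x$ to the lists of those that it meets.
\end{enumerate}
\item Among the arcs $\sigma$ of $\cV(S)$, find one that minimizes $\frac12(L(\sigma)+h_u+h_v)$, where $u,v$ are the owners of $\sigma$.
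\item Run Dijkstra's algorithm from these two sites, list $A_\sigma$, and return the point given by Lemma~\ref{lem:valley} for its lowest valley.
\end{enumerate}

\paragraph*{Correctness.}
If $D$ is empty, Lemma~\ref{lem:local} shows that $g_w<g_R$ everywhere, so the diagram does not change. Otherwise, step 3(a) keeps exactly the part of $\cV(R)$ where $g_w\le g_R$. A node involving $w$ is a point of $\cV(R)$ where $g_w=g_R$, and by Lemma~\ref{lem:ties} step 3(a) finds all of these points. If there is one, the new diagram has no closed arc, because it is connected. The arcs on $J(u,w)$ then have exactly the endpoints sorted in step 3(b).

If there is no new node, then $g_w-g_R$ has no zero on the connected set $\cV(R)$, so it is positive on all of $\cV(R)$. The new diagram has no nodes and is a single curve $J(u,w)$. The vertex $w$ lies in the cell of $u$, so $u$ is the last site of $R$ in $\prec_w$. Since $\Far_R(u)$ is nonempty, $u$ owns an arc of $\cV(R)$, and all these arcs are in $D$. This justifies step 3(c).

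For step 3(d), suppose that $x$ conflicts with a new arc on $J(u,w)$. It does so at some point $z$ that is not a node. Then $z\in\Far_R(u)$ and $g_x(z)>g_w(z)=g_R(z)$. By Lemma~\ref{lem:local}, an arc of $\cV(R)$ owned by $u$ conflicts with both $x$ and $w$, so $x$ is examined. Finally, steps 4 and 5 are correct by~\eqref{eq:valleys} and Lemma~\ref{lem:valley}.

\paragraph*{Runtime.}
We use the usual sampling bound.

\begin{lemma}\label{lem:sample}
With probability at least $1-n^{-10}$, for all $i\ge2$, every arc of $\cV(R_i)$ conflicts with $O((n/i)\log n)$ sites, of which $O(\log n)$ are in $R_{2i}$.
\end{lemma}
\begin{proof}
There are $O(n^4)$ possible arcs over all subsets of $S$. An arc appears in $\cV(R_i)$ only if none of its conflicting sites is in $R_i$. If there are $c$ such sites, this has probability at most $(1-i/|S|)^c$ for $i\le|S|$. Conditioned on the set $R_{2i}$, if $c$ of them are in $R_{2i}$, it has probability at most $2^{-c}$. Take a union bound over the arcs and over $i$.
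\end{proof}

Every arc created when the $i$th site is inserted is defined by that site. Given $R_i$, this site is uniformly distributed in $R_i$. By Lemma~\ref{lem:linear}, the expected number of arcs created is therefore at most $3i\cdot4/i=12$. By Lemma~\ref{lem:sample}, the expected total length of all conflict lists ever created is $\sum_i O((n/i)\log n)=\OO(n)$. The failure event of that lemma contributes a negligible amount.

The work in steps 2 and 3 can be charged to list entries that are created or destroyed, at $\OO(1)$ triple queries and order tests per entry. These steps thus take $\OO(n^{3/2})$ expected time by Lemma~\ref{lem:triple}. Step 1 takes $\OO(n^{3/2})$ time, step 4 makes $O(n)$ arc queries, and step 5 takes $\OO(n)$ time. We have proved the following, which includes Theorem~\ref{thm:main} for unit vertex weights.

\begin{theorem}\label{thm:additive}
The additive center problem with separated sites in a planar graph can be solved in $\OO(n^{3/2})$ expected time.
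\end{theorem}

\subsection{Vertex Weights}\label{ssec:weights}

\paragraph*{Deciding a radius.}
Let $r^*$ be the absolute radius for the weights $\lambda$. Then $0<r^*\le r_{\max}$, where $r_{\max}=\Lambda\max_v\lambda_v$. Attach to each vertex $u$ a pendant vertex $u'$ by an edge of length $M=r_{\max}/\min_v\lambda_v$. For $r\in[0,r_{\max}]$, take the pendant vertices as sites, with addends $h_{u'}=-M-r/\lambda_u$. They are separated, since $f_{u'}(u')<0<f_{v'}(u')$ for $v\ne u$. Let $\Phi(r)$ be the optimum of this additive instance.

On the original graph, $f_{u'}(z)=d(z,u)-r/\lambda_u$. If a point on a pendant edge $uu'$ has $\ecc\le0$, then so does $u$: it is no farther from the other sites, and $f_{u'}(u)\le0$. Hence $\Phi(r)\le0$ if and only if $r\ge r^*$. The function $\Phi$ is continuous and strictly decreasing, so $r^*$ is its only zero. One call to Theorem~\ref{thm:additive} therefore decides whether $r<r^*$, $r=r^*$, or $r>r^*$. For $r=r^*$ it also yields an absolute center.

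\paragraph*{Searching for the radius.}
We use Megiddo's parametric search~\cite{Meg83a} to construct $\cV(S)$ and compute all values $L(\sigma)$ at the unknown value $r^*$. These computations depend on $r$ only through order tests, and each test asks for the sign of a known affine function of $r$. We resolve a batch of tests by sorting their roots in $[0,r_{\max}]$ and running a binary search with $O(\log n)$ calls to Theorem~\ref{thm:additive}. If a root equals $r^*$, we stop. Otherwise the simulation finishes, and $\Phi(r^*)=0$ gives
\[r^*=\min_\sigma\ \frac{L(\sigma)-2M}{1/\lambda_u+1/\lambda_v},\]
where $u',v'$ are the owners of $\sigma$.

The insertions are sequential, so it remains to group their tests into few batches. We use phases $i=2,4,8,\dots$, where phase $i$ turns $\cV(R_i)$ into $\cV(R_{2i})$. Call a triple $(u,v;x)$ \emph{relevant} if $u,v\in R_{2i}$ and there is an arc of $\cV(R_i)$ that each of $u,v,x$ defines or conflicts with. When Lemma~\ref{lem:sample} applies, the conflict lists yield $O(i\cdot\log^2n\cdot(n/i)\log n)=\OO(n)$ relevant triples. At the start of the phase we run all their triple queries in lockstep, using $O(\log n)$ batches. We then sort the resulting endpoints along every curve $J(u,v)$ with sorting networks, using $O(\log^2n)$ batches.

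Suppose that $z$ lies on an arc with owners $u,v$ at some time during the phase, and that $g_x(z)\ge g_u(z)$ for a third site $x$. All three sites have value at least $g_{R_i}(z)$ at $z$, so $(u,v;x)$ is relevant by Lemma~\ref{lem:local}. Thus every node and every conflict during the phase comes from a relevant triple. Any other triple can be skipped, and steps 3(a), 3(b), and 3(d) need no further order tests.

Step 3(c) takes $O(\log n)$ batches to find a maximum. It occurs for the $j$th site only if that site is one of the two owners of the only arc of $\cV(R_j)$. This has probability at most $2/j$, so the step occurs $O(\log n)$ times in expectation. Step 2 and the final arc queries take $O(\log n)$ more batches. In expectation, the simulation therefore has $O(\log^3n)$ batches and does $\OO(n^{3/2})$ work outside the calls to Theorem~\ref{thm:additive}. This proves Theorem~\ref{thm:main}.

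\section{Lower Bound in the Projective Plane}\label{sec:lower}

SETH states that for every $\delta>0$ there is a $k$ such that $k$-SAT on $\nu$ variables cannot be solved in $O(2^{(1-\delta)\nu})$ time. As usual, ruling out randomized algorithms requires its randomized form. We prove Theorem~\ref{thm:lower} by writing satisfiability as a question about shifted sets of integers, and then realizing the shifts as distances.

\paragraph*{From formulas to shifted sets.}
Fix $k$ and $0<\eps\le1$, and put $b=\lceil4k/\eps\rceil$. Pad the variables of a $k$-CNF formula and split them into $2b$ equal blocks. An assignment is then a pair $x,y\in\{0,\dots,Q-1\}^b$, where $Q=2^{\lceil\nu/(2b)\rceil}$. Let $T_1,\dots,T_m$ be the $k$-element subsets of $\{1,\dots,b\}$. Each clause depends only on the restrictions $x_{T_j},y_{T_j}$ for some $j$, and we assign it to such a \emph{group} $j$.

Let $W=(m+1)Q$ and $H=2Q^k$. Write $\langle c\rangle$ for the integer with base-$W$ digit vector $c$, and $[\xi]$ for the integer with base-$Q$ digit vector $\xi$. Define shifts
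\[s(x,0)=0,\qquad s(x,j)=jH\langle x\rangle+[x_{T_j}]\quad(1\le j\le m).\]
Let $A_0=\{H\langle y\rangle:y\in\{0,\dots,Q-1\}^b\}$. For $j\ge1$, consider all $c\in\{0,\dots,W-1\}^b$ and $\xi\in\{0,\dots,Q-1\}^{T_j}$. Put $H\langle c\rangle+[\xi]$ in $A_j$ if $\eta=c_{T_j}-j\xi$ has all its entries in $\{0,\dots,Q-1\}$ and $(\xi,\eta)$ satisfies the clauses of group $j$.

There are no carries in $H\langle y\rangle+s(x,j)=H\langle y+jx\rangle+[x_{T_j}]$. So this number is in $A_j$ exactly when $(x,y)$ satisfies group $j$. Number the $N=Q^b$ vectors $x$ as $i=1,\dots,N$ in increasing order of $\langle x\rangle$. The formula is satisfiable if and only if
\begin{equation}\label{eq:shift}
\text{there are $i$ and a real $\tau$ with $\tau+s(i,j)\in A_j$ for all $0\le j\le m$.}
\end{equation}
All shifts and set elements lie in $[0,U]$ for an integer $U=O(Q^{b+k})$. Moreover, $\Delta_j(i)=s(i,j+1)-s(i,j)$ differs from $H\langle x\rangle$ by less than $H/2$, so it is increasing in $i$.

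\paragraph*{Realizing the shifts.}
We use a weighted grid, as in~\cite{AD16,CO20}. Its vertices are $(i,j)$ for $1\le i\le N$ and $0\le j\le m$. Put $B=2NmU+1$ and $C=2B(N+m)$. Edges between consecutive rows have length $B$, and the edge from $(i,j)$ to $(i,j+1)$ has length $B+\Delta_j(i)$.

Since $B$ is large, shortest paths have the fewest possible edges. Since $\Delta_j$ is increasing, a shortest path from $(i,0)$ to $(N,j)$ makes all its horizontal steps in row $i$. Its length is $B(N-i+j)+s(i,j)$. Attach a pendant vertex $a_i$ to $(i,0)$ at distance $C/2-B(N-i)$, and a pendant vertex $t_j$ to $(N,j)$ at distance $C/2-Bj$. Within this \emph{gadget}, $d(a_i,t_j)=C+s(i,j)$.

The second gadget is built in the same way with $-\Delta_j$ in place of $\Delta_j$ and with the order of the rows reversed. Its pendant vertices satisfy $d(a'_i,t'_j)=C-s(i,j)$.

\paragraph*{The graph.}
Let $Z$ be $U$ plus the total length of both gadgets. Put $\ell=8Z$, $D=10\ell$, and $r=C+D$. We join the gadgets as follows.
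\begin{enumerate}
\item For each $i$, add an edge $a_ia'_i$ of length $\ell$.
\item For each $j$ and each two consecutive elements $p<q$ of $A_j\cup\{-\ell,\ell\}$, add a \emph{gap vertex}. Join it to $t_j$ with length $D-\ell/2-p$ and to $t'_j$ with length $D-\ell/2+q$. Both lengths lie in $[8\ell,11\ell]$.
\item Attach a pendant \emph{anchor} to each of $t_0$ and $t'_0$ at distance $r-3\ell/4$.
\end{enumerate}
Each gadget lies in a disk, with its two families of pendant vertices in order along disjoint parts of the boundary. The edges $a_ia'_i$ fit in one band between the disks, and the gap vertices fit in a second band, where each band may be twisted. Two disks joined by two bands form an annulus or a M\"obius strip. Both embed in the projective plane, and hence so does the graph.

\begin{lemma}
With unit vertex weights, the absolute radius of this graph is at most $r$ if and only if~\eqref{eq:shift} holds.
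\end{lemma}
\begin{proof}
Let $z(i,\tau)$ be the point at offset $\ell/2+\tau$ on $(a_i,a'_i)$, and suppose that $|\tau|\le\ell/4$. The direct routes from this point to $t_j$ and $t'_j$ have lengths $\ell/2+C\pm(\tau+s(i,j))$, both less than $\ell$. Every route that crosses a whole edge $a_{i'}a'_{i'}$ or visits a gap vertex is longer. Writing $\gamma=\tau+s(i,j)$, the distance to the gap vertex of $(j,p,q)$ is therefore
\[r+\min\{\gamma-p,\ q-\gamma\}.\]
It exceeds $r$ exactly when $p<\gamma<q$. Since $|\gamma|<\ell$, all gap vertices for $j$ are within distance $r$ if and only if $\gamma\in A_j$.

If~\eqref{eq:shift} holds, then $\tau\in A_0\subseteq[0,U]$. Every gadget vertex is within $\ell/2+Z<3\ell/4$ of $z(i,\tau)$. So the gadget vertices, the anchors, and the gap vertices are all within distance $r$.

Conversely, let $z$ be within distance $r$ of every vertex. The gadgets are at distance $\ell$ from each other. Hence $z$ is not on an anchor edge, and it is within $3\ell/4$ of both $t_0$ and $t'_0$. This rules out points in the gadgets and on the paths through gap vertices, which have length at least $16\ell$. Thus $z=z(i,\tau)$ with $|\tau|\le\ell/4$, and~\eqref{eq:shift} follows.
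\end{proof}

The graph has $n=O(Q^{b+k})$ vertices and polynomially bounded integer lengths, and it can be built in $Q^{b+k}\nu^{O(1)}$ time. An $O(n^{2-\eps})$ algorithm for the absolute radius would thus solve $k$-SAT, for every $k$, in time
\[2^{\nu(1+k/b)(1-\eps/2)}\nu^{O(1)}\le2^{(1-\eps/4)\nu}\nu^{O(1)},\]
contradicting SETH. The minimum diameter of a spanning tree is twice the absolute radius~\cite{HT95}, so Theorem~\ref{thm:lower} follows.

\section{Conclusion}

Absolute centers and minimum-diameter spanning trees take truly subquadratic time in planar graphs, and under SETH they do not in projective-planar graphs. We do not know whether the exponent $3/2$ is optimal. Apart from preprocessing, the algorithm for unit vertex weights makes only $\OO(n)$ triple queries, arc queries, and order tests, so faster data structures for these would improve it directly.

Our lower bound uses a twisted band and says nothing about orientable surfaces. The algorithm does not extend to them either, since Lemmas~\ref{lem:three} and~\ref{lem:linear} rely on the topology of the sphere. The case of the torus remains open.

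\end{document}
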